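# Stationary Theory for Long Random Lasers: Gain Clamping and Vanishing Mode Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary states of a long one-dimensional random laser are analyzed with the nonlinear wave equations of steady-state ab initio laser theory. The medium is the lossless stack of Jiang and Soukoulis, open at both ends. We prove that the saturated gain falls exponentially with the distance from the ends, at a rate set by the shortest localization length in the frequency band. Only frequencies with nearly this localization length can lase. For almost every stack in a parameter range that contains theirs, the number of lasing modes per unit length tends to zero, uniformly in the pumping rate. The laws $N_m\propto L$ and $L_m\propto\xi$ therefore fail in the stationary state.

PACS numbers: 42.55.Zz, 42.25.Dd, 72.15.Rn

---

How many modes lase when localization and amplification act together is a basic question about random lasers. Experiments show discrete emission lines [1] whose number grows with the pump and then levels off [2]. Jiang and Soukoulis [3] obtained this behavior by integrating Maxwell's equations with four-level rate equations in disordered stacks of 80 to 320 cells. They drew three conclusions. First, a localized lasing mode depletes the gain only near its own center. Second, the saturated number of modes $N_m$ is proportional to the length $L$. Third, the mode length $L_m=L/N_m$ is proportional to the localization length $\xi$.

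Several other methods have been applied to this problem. Random-matrix theory gives the number of modes of a chaotic cavity [4], but it does not describe localized states. Zaitsev, Deych and Shuvayev [5] solved third-order rate equations numerically for a disordered superlattice. They found saturation, and noticed that well localized modes lase even where the gain is weak. Steady-state ab initio laser theory (SALT) [6] treats openness and hole burning to all orders, and describes gain clamping [7]. It is also the stationary-inversion reduction of the four-level equations [8]. Within SALT, Stano and Jacquod [9] showed that localized lasing modes keep the frequencies and shapes of the passive modes. These works do not determine which modes survive as $L\to\infty$.

In this paper we answer that question for the SALT equations, without a mode expansion or an expansion in the field. The mechanism is simple. A mode at depth $x$ leaks at a rate of order $e^{-2x/\xi}$. To emit the power it receives, it must build up an intensity of order $e^{2x/\xi}$. Its tails then saturate the medium all the way to the surface. The modes with the shortest $\xi$ do this most strongly, and they leave too little gain for the others.

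We find that (*i*) the saturated gain forms a single exponential valley across the sample, so that mode repulsion is not local; (*ii*) the lasing frequencies collect at the minimum of $\xi$, wherever the gain line is centered; (*iii*) $N_m/L\to0$ unless $\xi$ is flat at that minimum; and (*iv*) the photon dwell time is exponentially long in $L$.

The stack occupies $0\le x\le L$. It has $n$ gain layers $\Lambda_1,\dots,\Lambda_n$ with $\varepsilon=1$, separated by slabs of thickness $b$ with $\varepsilon=\nu^2>1$. Outside it $\varepsilon=1$. The thicknesses $a_j$ of the gain layers are independent and uniform on an interval of center $a_0$ and width $\Delta<2a_0$. Cell $j$ is $\Lambda_j$ together with the next slab, and its depth is $d_j=\min(j,n+1-j)$. The speed of light is 1.

Frequencies are confined to a compact interval $\mathcal B$ on which $k\Delta>\pi$ and $\sin\nu kb\ne0$. In Ref. [3], $a_0=300$ nm, $\Delta=360$ nm, $b=180$ nm and $\nu=2$, so any band strictly between 360 and 720 nm qualifies. Let $\gamma(k)=(a_0+b)/\xi(k)$ be the Lyapunov exponent per cell of the passive stack. We write $\gamma_0=\max_{\mathcal B}\gamma$ and $\mathcal M=\{k\in\mathcal B:\gamma(k)=\gamma_0\}$.

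The lasing modes have distinct frequencies $k_\mu\in\mathcal B$ and obey [6]

$$\Psi_\mu''+[k_\mu^2\varepsilon+\beta(k_\mu)D]\Psi_\mu=0,\qquad \Psi_\mu'(0)=-ik_\mu\Psi_\mu(0),\qquad\Psi_\mu'(L)=ik_\mu\Psi_\mu(L),\tag{1}$$

where $\beta(k)=k^2\Gamma/(k-k_a+i\Gamma)$. The inversion $D$ vanishes in the slabs. In the gain layers

$$D=\frac{D_0}{1+S},\qquad S=\sum_{\mu=1}^{N_m}g(k_\mu)|\Psi_\mu|^2,\qquad g=-\frac{\operatorname{Im}\beta}{k^2}.\tag{2}$$

We allow any $D_0\le D_{\max}$, with $D_{\max}$ arbitrary but fixed. This covers all pumping rates, because the inversion cannot exceed the density of active electrons.

Call any function $0\le D\le D_{\max}$ supported in the gain layers a *profile*, and put $G_j=\int_{\Lambda_j}D$. A *pole* of a profile is a complex $k$ for which the linear problem (1) has a nonzero solution. A profile is *subcritical* if it has no pole with $\operatorname{Re}k\in\mathcal B$ and $\operatorname{Im}k>0$. Real poles are allowed. A solution of (1) and (2) is a *stationary state* if at least one of the following holds:

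(a) $sD$ is subcritical for all $0\le s\le1$, so the saturated medium is not above its own first threshold.

(b) The solution is reached from zero pump through subcritical solutions with $D_0\le D_{\max}$, with $D$ varying continuously in $L^1$. This is the usual way of following a SALT branch.

**Theorem.** *For every $\sigma>0$ there are $C_\sigma$ and $n_0$ such that, for $n\ge n_0$ and with probability at least $1-\sigma$, all stationary states at all pumps have the following properties.*

*(i) For every $j$,*
$$\frac{D_0/C_\sigma}{1+D_0ne^{2(\gamma_0+\sigma)d_j}}\le G_j\le C_\sigma e^{-2(\gamma_0-\sigma)d_j}.$$

*(ii) Every lasing frequency satisfies $\gamma(k_\mu)\ge\gamma_0-\sigma$.*

*(iii) $N_m\le(C|\mathcal M|+\sigma)n$, where $|\mathcal M|$ is Lebesgue measure and $C$ depends only on the passive medium and $\mathcal B$.*

*(iv) If $D_0\ge1/n$, the ratio of stored energy to emitted power is at least $e^{(\gamma_0-\sigma)n}$.*

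**Proposition.** *Fix $\Delta$ and $\mathcal B$ with $k\Delta\ge4$ on $\mathcal B$. Then $|\mathcal M|=0$ for almost every $(a_0,b,\nu)$ with $\nu\le2.05$ and $\nu kb>\pi$ on $\mathcal B$.*

For these media $N_m/L\to0$ and $L_m/\xi\to\infty$ in probability. The parameters of Ref. [3] lie in the interior of this range for any band strictly between 360 and 565 nm.

We begin the proofs with some notation. The constants $c,C>0$ never depend on $n$ or on the state. We may assume $\sigma<\frac14\min_{\mathcal B}\gamma$. We write $[f,h]=fh'-f'h$, and $\|f\|_j$ for the length of the vector $(f,f'/k)$ at the left edge of $\Lambda_j$. For complex $k$ a nearby real value is used in this norm. Within one cell the length of a solution changes by a bounded factor.

Let $h_-(x,k)$ solve the differential equation in (1) with $h_-(0)=1$ and $h_-'(0)=-ik$. For real $k$ its flux is nondecreasing:

$$J_-(x,k)=\operatorname{Im}(\bar h_-h_-')=-k+k^2g(k)\int_0^xD|h_-|^2.\tag{3}$$

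Let $\psi_-$ be the passive ($D=0$) solution with $\psi_-(0)=1$ and $\psi_-'(0)=0$. The subscript $+$ denotes the mirror-image objects, defined in the coordinate $L-x$.

For a real passive solution at real $k$, put $(f,f'/k)=\|f\|(\sin\theta,\cos\theta)$. A gain layer adds $ka_j$ to $\theta$. A slab changes $\ln\|f\|$ by a smooth function of $\theta$, and maps $\theta$ to $H_k(\theta)$, where

$$1/H_k'=\cosh2t+\sinh2t\,\cos(2\theta+\text{const}),\qquad \sinh t=\tfrac12(\nu-\nu^{-1})|\sin\nu kb|.$$

Since $k\Delta>\pi$, the angle modulo $\pi$ after a gain layer has a conditional density bounded above and below. The angles thus form a uniformly ergodic Markov chain, whose kernel is Lipschitz in $k$ in total variation. Hence the mean increments per cell, $\gamma(k)$ for $\ln\|f\|$ and $\rho(k)$ for $\theta$, are Lipschitz. The cell matrices generate a noncompact group with no invariant finite set of lines, so $\gamma>0$ by Furstenberg's theorem [10].

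Solving the Poisson equation of the chain and applying Azuma's inequality gives

$$\Pr\{|\ln(\|f\|_i/\|f\|_j)-(i-j)\gamma|\ge u\}\le Ce^{-cu^2/(i-j)},\tag{4}$$

and the same bound for the increment of $\theta$, with $\rho$ in place of $\gamma$. Summing over $i$, with $c_0=\frac12\min\gamma$,

$$\Pr\{\|f\|_j>Ke^{-c_0(i-j)}\|f\|_i\ \text{for some } i\ge j\}\le CK^{-c}.\tag{5}$$

We also need an upper bound that holds at all frequencies at once, of the kind known from Ref. [11]. Given $M$, there is a $K$ such that, with probability as close to 1 as we wish,

$$\|h_-\|_j\le Ke^{(\gamma(k)+\sigma)j}\quad\text{for all } j,\ \text{all }k\in\mathcal B\text{ and all profiles with }\textstyle\int D\le M.\tag{6}$$

Indeed, by (4) we can fix $m$ so that the passive $m$-cell transfer matrix obeys $\mathbb E\ln\|T\|+1\le m(\gamma+\sigma/2)$. For small $\eta$, shifting $k$ by at most $\eta$ and adding gain of integral at most $\eta$ raises $\ln\|T\|$ by at most 1. At most $M/\eta$ blocks of $m$ cells carry more gain, and each costs a bounded factor. The strong law of large numbers on a finite net of frequencies gives (6).

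Our first lemma is a deterministic comparison of solutions.

**Lemma 1.** *Let $f\ne0$ solve $f''+Uf=0$ on cells $j_0,\dots,j_1$, and let $h''+(U+V)h=0$, with $U,V$ bounded. Put $w_j=\sum_{i=j}^{j_1}\|f\|_j^2/\|f\|_i^2$, and let $w(x)=w_j$ in cell $j$. Let $\chi$ solve the first equation, with $[f,\chi]=1$ and with its vector orthogonal to that of $f$ at $j_1$. Then $\|f\|_j\|\chi\|_j\le Cw_j$. Moreover $h=Af+B\chi$, where*

$$A=[h,\chi],\qquad B=[f,h],\qquad A'=Vh\chi,\qquad B'=-Vfh,\tag{7}$$

$$\frac{\|h\|_j}{\|f\|_j}\le Cw_{j_0}\frac{\|h\|_{j_0}}{\|f\|_{j_0}}\exp\Big(C\!\int|V|w\Big).\tag{8}$$

*Proof.* The component of $\chi$ orthogonal to $f$ has length $O(1/\|f\|_j)$, by the Wronskian. The coefficient of $f$ in $\chi$ therefore changes by $O(\|f\|_j^{-2})$ across cell $j$, and it vanishes at $j_1$. This gives $\|\chi\|_j\le C\|f\|_j\sum_{i\ge j}\|f\|_i^{-2}$. Equation (7) follows by differentiation. Integrate it, and use $\|f\|_i^2\|\chi\|_j/\|f\|_j\le Cw_i$ for $i\le j$. Gronwall's inequality then gives (8). ∎

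We will probe the gain with deep passive resonances. Their tent-shaped envelopes are known [12], and tuning a single layer is in the spirit of Ref. [13]. We need a version with additional independence. Call $(k_*,p)$ a *trap* if, at frequency $k_*$,

(T1) $\|\psi_-\|_j\le Kj^qe^{-c(i-j)}\|\psi_-\|_i$ for $j\le i\le p$;

(T2) $|\ln\|\psi_-\|_j-j\gamma(k_*)|\le\sigma j+K$ for $j\le p$;

(T3) $\psi_+$ obeys the mirror images of these bounds, and the angle between $\psi_-$ and $\psi_+$ in $\Lambda_p$ is at most $e^{-n^{1/5}}$.

**Lemma 2.** *There are $q,c$, depending only on the passive medium and $\mathcal B$, with the following property. Fix a closed interval $I$ in the interior of $\mathcal B$ and an interval $\mathcal R\subset(\frac14,\frac34)$. For large $K$ and $n$, with probability as close to 1 as we wish, there is a trap with $k_*\in I$ and $p/n\in\mathcal R$. Its frequency depends only on the layers with $j/n\in\mathcal R$.*

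*Proof.* Divide these layers into blocks of $2m+1$, with $m=\lfloor n^{1/4}\rfloor$. In a block with central layer $p$, let $\phi_\pm$ be the passive solutions with data $(1,0)$ at its two ends. Put $q_0=5/c$, with $c$ from (5). Call $k\in I$ good if $\|\phi_-\|_j\le m^{q_0}e^{-c_0(i-j)}\|\phi_-\|_i$ for all $j\le i\le p$ in the block, and likewise for $\phi_+$. This condition does not involve $a_p$. By (5) and Fubini's theorem, the good set has measure at least $|I|/2$ with probability at least $1/2$.

The two solutions are proportional when $\Theta(k)+ka_p=l\pi$ for an integer $l$. Here $\Theta$, the sum of their angles on entering $\Lambda_p$, is increasing and $O(m)$. Since $k\Delta>\pi$, every good $k$ satisfies this equation for some allowed $a_p$. One of the $O(m)$ values of $l$ serves a set of good frequencies of measure at least $c/m$, and along that branch $da_p/dk\le-a_p/k$. So a block has a good matching frequency with probability at least $c/m$. The blocks are independent, and one of them succeeds with probability at least $1-e^{-c\sqrt n}$. Take the first such block, and its smallest such frequency $k_*$.

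Conditionally on a block, its frequency is fixed and the other layers keep their law. Each of the following thus fails with probability $O(n^{-2})$ per block, so we may assume them for all blocks:

- $\|\psi_-\|_j\le n^{q_0}e^{-c_0(i-j)}\|\psi_-\|_i$ for $j\le i\le p-m$;
- $|\ln\|\psi_-\|_j-j\gamma|\le\sigma n/8$ for $j\le p-m$;
- at the entrance of the block, $\psi_-$ makes an angle of at least $n^{-2}$ with the solution $\chi$ that Lemma 1 attaches to $\phi_-$.

Inside the block, $\psi_-=A\phi_-+B\chi$ with $|B/A|\le Cn^2$, and $\|\phi_-\|\|\chi\|\le Cm^{2q_0}$. So $\|\psi_-\|/\|\phi_-\|$ is constant up to a factor $n^C$. At $p$ the angle between $\psi_-$ and $\phi_-$ is at most $n^Ce^{-2c_0m}$. Together with the mirror argument, this gives the angle bound in (T3). It also gives (T2) for $j>n/4$, and (T1) with prefactor $n^C$.

That prefactor is at most $(8j)^C$ for $j\ge n/8$. For $j<n/8$ and $i>n/4$ it is absorbed by halving $c_0$. Finally, $k_*$ is independent of the first $n/4$ layers. There (4) and (5) give (T1) and (T2) with a constant $K$, outside an event whose probability vanishes as $K\to\infty$. ∎

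A standing wave does not sense gain at its nodes, so we will use traps in pairs.

**Lemma 3.** *Let $k_1,k_2$ lie in two fixed disjoint closed subintervals of $\mathcal B$ and be independent of the first $j_1$ layers. With probability at least $1-CK^{-1/5}$, at each point of each $\Lambda_j$, $2\le j\le j_1$, one of the two solutions $\psi_-$ satisfies $|\psi_-|\ge j^{-10}\|\psi_-\|_j/K$.*

*Proof.* Condition on $k_1,k_2$ and on the layers before $j-1$. The angles on entering $\Lambda_j$ are $\theta_i=H_{k_i}(\alpha_i+k_ia)$, with $a=a_{j-1}$. Suppose that both solutions are below $\tau\|\psi_-\|_j$ at one point of $\Lambda_j$. Then $F(a)=\theta_1/k_1-\theta_2/k_2$ is within $C\tau$ of one of boundedly many constants.

The derivative $F'$ is a positive smooth function times $1/H_{k_2}'-1/H_{k_1}'$. The latter is a nonzero combination of $1$, $e^{\pm2ik_1a}$ and $e^{\pm2ik_2a}$, so its zeros have order at most four. By compactness, $\max_{1\le r\le5}|F^{(r)}|\ge c$. On an interval where $|F^{(r)}|\ge c$, the set $\{|F-\text{const}|\le\tau\}$ has measure at most $C\tau^{1/r}$, by van der Corput's lemma. The probability is thus at most $C\tau^{1/5}$. Take $\tau=j^{-10}/K$ and sum over $j$. ∎

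The next lemma turns subcriticality into a bound on the flux. Set

$$Q=8q+13,\qquad\delta=n^{-6q-12},\qquad\mathcal N(D)=\sum_jd_j^{\,Q}G_j.$$

For a trap, let $x_*$ be the midpoint of $\Lambda_p$. Let $A_\pm,B_\pm$ be the coefficients in Lemma 1 for $f=\psi_\pm$ and $h=h_\pm$, taken from the respective end up to $x_*$. The perturbation is $V=\beta(k)D+(k^2-k_*^2)\varepsilon$.

**Lemma 4.** *Let $D$ be a subcritical profile with $\mathcal N(D)\le M$. Suppose that $|A_\pm(x_*)|\ge1/M$ at $k=k_*$. Then for large $n$ there is a real $k$ with $|k-k_*|\le\delta$ and*

$$J_-(x_*,k)\le C\,\|\psi_-\|_p^2/\|\psi_+\|_p^2.\tag{9}$$

*Here $C$ and the required $n$ depend on $K$ and $M$.*

*Proof.* We treat the left side and drop the subscript. The initial values are $A(0)=1+ik\chi(0)$ and $B(0)=-ik$. By (T1), $w_j\le Cj^{2q}$, and $j\le3d_j$ for $j\le p$. For complex $k$ with $|k-k_*|\le n^{-2q-1}$ we therefore have $\int|V|w\le C$. Lemma 1 gives $\|h\|_j\le C\|\psi\|_j$ and

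$$|A(x)-A(x')|\le C\int_{x'}^x|V|w.\tag{10}$$

In particular $A$ is bounded on this disc. By Cauchy's estimate, $|A(x_*)|\ge1/(2M)$ for $|k-k_*|\le\delta$. On the smaller disc, integrating $B'$ and using (T1) gives, in cell $j$,

$$|B|\le C(j^{2q-Q}+\delta j^{2q})\|\psi\|_j^2,\qquad|B\chi|\le Cj^{-2q-12}\|\psi\|_j.\tag{11}$$

The tangent of the complex angle from $\psi$ to $h$ at $x_*$ is

$$\zeta=-\frac{B(x_*)}{k_*A(x_*)\|\psi\|_p^2}=\frac{ik+\int_0^{x_*}V\psi h}{k_*A(x_*)\|\psi\|_p^2}.$$

The term $ik$, the gain, and the cells $j<n/8$ contribute $O(n^{2q-Q})=O(\delta/n)$ to $\zeta$. In the other cells, (10) and (11) give $h=A(x_*)\psi+O(n^{-2q-11})\|\psi\|_j$. Since $\sum_j\|\psi\|_j^2\le Cn^{2q}\|\psi\|_p^2$,

$$\zeta=\tau(k-k_*)+o(\tau\delta),\qquad \tau=\frac{2\int_0^{x_*}\varepsilon\psi^2}{\|\psi\|_p^2}\in[c,Cn^{2q}].$$

Let $\theta_*$ be the real mismatch angle in (T3). The solutions $h_-$ and $h_+$ are proportional, and $k$ is a pole, when the analytic function $F=\theta_*+\arctan\zeta_-+\arctan\zeta_+$ vanishes. On $|k-k_*|=\delta$ we have $F=(\tau_-+\tau_+)(k-k_*)(1+o(1))$.

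Suppose that $\operatorname{Im}F<0$ on the whole real diameter. Then $\arg F$ gains $\pi+o(1)$ along the diameter and $\pi+o(1)$ along the upper semicircle. This puts a pole in the upper half disc, contrary to subcriticality. So $\operatorname{Im}F\ge0$ at some real $k$.

For real $k$ we have $J=\operatorname{Im}(\bar AB)$, and therefore

$$\operatorname{Im}\arctan\zeta=-(1+o(1))\frac{J(x_*,k)}{k_*|A(x_*)|^2\|\psi\|_p^2}.$$

Since $J_+\ge-k$, inequality (9) follows. ∎

We can now prove the Theorem. Only finitely many random events are used, and each can be given probability as close to 1 as needed. At the end $\sigma$ is replaced by a smaller value.

**The gain is clamped in the bulk.** We claim that there is an $\eta>0$ such that every subcritical profile with $\mathcal N(D)\le\eta$ obeys

$$G_j\le C_1e^{-2(\gamma_0-\sigma)d_j}\quad\text{for all } j.\tag{12}$$

Choose two disjoint intervals on which $\gamma\ge\gamma_0-\sigma$. Take one trap in each, with $\mathcal R=(\frac14,\frac13)$. For real $k$ we have $|A_\pm(0)|\ge1$. For small $\eta$, (10) then gives $|A_\pm|\ge\frac12$ everywhere, so Lemma 4 applies. By (T2) and (T3), the right side of (9) is bounded. Equation (3) gives $\int_0^{x_*}D|h_-|^2\le C$ at a real frequency near each trap.

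Now let $j\le n/4$ exceed a suitable constant. By Lemma 3 and (11), at every point of $\Lambda_j$ one of the two solutions satisfies $|h_-|\ge cj^{-10}\|\psi_-\|_j$. Hence $G_j\le Cj^{20}e^{-2(\gamma_0-2\sigma)j}$.

For $n/4<j\le n/2+1$ we repeat the argument with $\mathcal R=(\frac12+\sigma,\frac12+2\sigma)$. The right side of (9) is then at most $Ce^{C\sigma n}\le Ce^{4C\sigma j}$. Bounded $j$ is trivial, and the right half is symmetric. After reducing $\sigma$ we obtain (12).

For a state of type (a), apply this to $sD$ with $s=\min(1,\eta/\mathcal N(D))$. We get (12) with $C_1(1+\mathcal N/\eta)$ in place of $C_1$. Splitting the sum that defines $\mathcal N$ at depth $\ell$,

$$\mathcal N\le CD_{\max}\ell^{Q+1}+2C_1(1+\mathcal N/\eta)\sum_{d>\ell}d^Qe^{-2(\gamma_0-\sigma)d}.$$

For a large fixed $\ell$ the last term is at most $1+\mathcal N/2$. So $\mathcal N\le C$, and (12) holds with a larger constant. States of type (b) are treated after the next step.

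**Both surfaces are saturated.** Fix $\eta'>0$. We claim that, for large $n$, every subcritical solution of (1) and (2) that obeys (12) has $\mathcal N(D)\le\eta'$.

By (12), the cells deeper than some fixed $\ell$ contribute at most $\eta'/2$. If $D_0$ is below a small constant $D_*$, the remaining cells do too. So assume $D_0\ge D_*$.

Put $P_-=\sum_\mu|\Psi_\mu(0)|^2$ and $P_+=\sum_\mu|\Psi_\mu(L)|^2$. On the first $\ell$ cells, $|h_-|+|h_-'|$ is bounded below and $h_-''$ is bounded. So $|\{|h_-|\le\tau\}|\le C_\ell\tau$, and $\int|h_-|^{-1/2}\le C_\ell$. Now use $D\le D_{\max}S^{-1/4}$ and Jensen's inequality with the weights $|\Psi_\mu(0)|^2/P_-$. This gives

$$\sum_{j\le\ell}G_j\le C_\ell P_-^{-1/4},\tag{13}$$

for every fixed $\ell$, and similarly on the right. It remains to show that both $P_\pm$ exceed a given constant $P_*$.

Since $DS=D_0-D$ in the gain layers and $\int D\le C$, Eq. (3) gives, at the end of $\Lambda_j$,

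$$\sum_\mu|\Psi_\mu(0)|^2\,[J_-(x,k_\mu)+k_\mu]\ge cD_*j-C.\tag{14}$$

Taking $x=L$ shows that $P_-+P_+\ge cn$. By symmetry we may assume $P_+\ge cn$. Suppose that $P_-<P_*$. Then (14) gives a fixed cell $\ell_1$ at whose end some lasing mode has $J_-\ge2$. Since $\ell_1$ is fixed, $J_-\ge1$ there for all real $k$ within a fixed distance $2\delta_1$ of $k_\mu$.

Choose in advance finitely many intervals so that every point of $\mathcal B$ is within $\delta_1$ of the whole of one of them. Take a trap in each, with $\mathcal R=(\frac14,\frac13)$. We check the hypotheses of Lemma 4 for the trap next to $k_\mu$.

On the right, (12), (13) and $P_+\ge cn$ show that $\int Dw\to0$ as $n\to\infty$. Hence $|A_+(x_*)|\ge\frac12$.

On the left the gain need not be small, and we use the flux instead. In cell $j>\ell_1$ we have $|A_-B_-|\ge J_-\ge1$. By (7), (12) and (T2), $|B_-|\le Ce^{4\sigma j}$. By (10) and (12), $A_-$ changes by at most $Ce^{-\gamma_0j}$ between cell $j$ and $x_*$. Thus

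$$|A_-(x_*)|\ge ce^{-4\sigma j}-Ce^{-\gamma_0j},$$

which is a positive constant for a large fixed $j$.

Lemma 4 now gives a real $k$ next to the trap with $J_-(x_*,k)\le Ce^{-cn}$. But the flux is nondecreasing, so $J_-(x_*,k)\ge1$. This contradiction proves the claim.

Along a path of type (b), the two steps show that $\mathcal N\le\eta$ implies $\mathcal N\le\eta/2$. The path starts at $\mathcal N=0$ and is continuous, so $\mathcal N$ never reaches $\eta$. Every stationary state therefore obeys (12), and has $\mathcal N\le\eta'$ for large $n$.

**Proof of (i), (ii) and (iv).** The upper bound in (i) is (12). Since $DS\le D_0$, Eq. (3) gives $P_\pm\le CD_0n$. Then (6) gives $S\le CD_0ne^{2(\gamma_0+\sigma)d_j}$ in $\Lambda_j$, which is the lower bound.

At the middle of the stack, a lasing mode has either $J_-\ge0$ or $J_+\ge0$. In the first case (3) requires $\int D|h_-|^2\ge c$ over the left half. If $\gamma(k_\mu)<\gamma_0-3\sigma$, then (6) and (12) bound this integral by

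$$C\sum_j\min\big(C_1e^{-2\sigma j},\ \eta'e^{2\gamma_0j}\big).$$

This tends to zero with $\eta'$, which is a contradiction. The second case is symmetric, and (ii) follows.

In a middle layer, Cauchy–Schwarz gives $\int_{\Lambda_j}(1+S)\ge a_j^2D_0/G_j\ge cD_0e^{(\gamma_0-\sigma)n}$. The emitted power is at most $CD_0n$. This proves (iv).

**Proof of (iii).** The lasing frequencies are zeros of $Z(k)=h_-'(L)-ikh_-(L)$. We compare $Z$ with $Z_0(k)=\psi_-'(L)$, whose zeros are the real eigenfrequencies of the closed passive stack. Drop the subscript and let $y=|\operatorname{Im}k|$ be small and nonzero.

The identity $\operatorname{Im}(\bar\psi\psi')=-\operatorname{Im}(k^2)\int_0^x\varepsilon|\psi|^2$ gives

$$\|\psi\|_j^2\ge cy\sum_{i\le j}\|\psi\|_i^2,\qquad|Z_0|\ge cy\|\psi\|_n.$$

The partial sums thus grow by a factor $1+cy$ per cell, and $w_j\le C/y^2$. Apply (8) on the cells deeper than $C\ln(1/y)$, where (12) gives $\int Dw\le C$. Each remaining cell costs a bounded factor. The result is $|Z|\le Cy^{-C}|Z_0|$.

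Fix a small $r$ and a point $k_c=k_1+ir$ with $k_1\in\mathcal B$. Take $\eta'\le cr$. At $k_c$ the gain term in the same identity for $h$ is dominated by the term in $\operatorname{Im}k^2$. So, at the end of $\Lambda_j$,

$$-\operatorname{Im}(\bar hh')\ge cr\sum_{i\le j}\|h\|_i^2.$$

This gives $|Z|\ge cr\|h\|_n$. It also lets us apply (8) with the roles of $h$ and $\psi$ exchanged. Hence $|Z(k_c)|\ge c_r|Z_0(k_c)|$.

The function $\ln(1/y)$ is integrable on the circle $|k-k_c|=4r$. Jensen's formula for the zeros inside this circle therefore gives

$$\sum_{Z(k)=0}\ln\frac{4r}{|k-k_c|}\le\sum_{Z_0(k)=0}\ln\frac{4r}{|k-k_c|}+C_r.$$

Each lasing frequency in $[k_1-r,k_1+r]$ contributes more than 1 on the left. Each term on the right is at most $\ln4$. By Sturm oscillation, the angle version of (4), and the Lipschitz bound on $\rho$, there are at most $Cnr$ terms on the right, with probability tending to 1. Here $C$ depends only on the passive medium and $\mathcal B$.

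So an interval of length $2r$ holds at most $Cnr+C_r$ lasing frequencies. By (ii), all of them lie in the compact set $\{\gamma\ge\gamma_0-\sigma\}$. The grid intervals that meet this set have total length tending to $|\mathcal M|$ as first $r$ and then $\sigma$ tend to zero. This proves (iii) and completes the Theorem. ∎

**Proof of the Proposition.** Put $\varphi=\nu kb$ and $R=\tanh t$, and define $\vartheta$ by

$$e^{i\vartheta}\cosh t=\cos\varphi+\tfrac i2(\nu+\nu^{-1})\sin\varphi.$$

Let $z$ be $e^{2i\theta}$ at the entrance of a slab, multiplied by a suitable fixed phase. The slab multiplies $\|f\|$ by $|1+Rz|\cosh t$. The slab and the next gain layer send $z$ to $e^{2i\vartheta+2ika}(z+R)/(1+Rz)$.

We work in the Dirichlet space of series $f=\sum_{m\ge1}f_mz^m$, with $\|f\|^2=\sum m|f_m|^2$. Averaging over $a$ multiplies $f_m$ by

$$X_m=e^{im\Phi}\,\frac{\sin mk\Delta}{mk\Delta},\qquad\Phi=2\vartheta+2ka_0.$$

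Thus $|X_m|\le1/(4m)$, and the multiplier $X$ has norm at most $\frac14$. The maps $U_tf=f\big(\frac{z+R}{1+Rz}\big)-f(R)$ form a unitary group, by conformal invariance of the norm. Its generator $\mathsf L$ sends $z^m$ to $m(z^{m-1}-z^{m+1})$, with constants dropped. Hence $\|\mathsf LX\|\le(1+\sqrt2)/4$.

The stationary mean satisfies $\mathbb Ef=(Xf)(R)+\mathbb E(U_tXf)$. It is a bounded functional, since the stationary density is bounded. Iterating,

$$\gamma=\ln\cosh t+\operatorname{Re}\big[X(1-U_tX)^{-1}\ln(1+Rz)\big]_{z=R}.\tag{15}$$

The operators $X$ and $U_tX$ are strongly $C^1$ in the parameters, so $\gamma$ is a $C^1$ function of $(t,\Phi,k\Delta)$. The function $\ln(1+Rz)$ and the evaluation at $R$ both have norm $\kappa=[-\ln(1-R^2)]^{1/2}$. Their $t$-derivatives both have norm 1. Differentiating (15) gives

$$\partial_t\gamma\ge R-\tfrac23\kappa-\tfrac{1+\sqrt2}{9}\kappa^2.$$

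For $\nu\le2.05$ we have $\kappa\le0.7$. Then $R\ge0.88\kappa$, while the subtracted terms total at most $0.86\kappa$. So $\partial_t\gamma>0$.

At fixed $k$ and $\Delta$, we may use $(t,\Phi,\varphi)$ as coordinates in place of $(a_0,b,\nu)$. The chain rule gives

$$k\frac{d\gamma}{dk}=\varphi\cot\varphi\,\tanh t\;\partial_t\gamma+\Big[\Phi-2\vartheta+\frac{2\varphi\sqrt{\sin^2\varphi+\sinh^2t}}{|\sin\varphi|\cosh^2t}\Big]\partial_\Phi\gamma+k\Delta\,\partial_{k\Delta}\gamma,$$

where $\cos\vartheta=\cos\varphi/\cosh t$. At fixed $t$ and $\Phi$, the right side is analytic in $\varphi$ on $(l\pi,(l+1)\pi)$, and $l\ge1$ by hypothesis. Multiplied by $|\sin\varphi|/\varphi$, it tends at the two endpoints to

$$\pm\tanh t\;\partial_t\gamma+\frac{2\sinh t}{\cosh^2t}\,\partial_\Phi\gamma.$$

These limits cannot both vanish, so the zeros in $\varphi$ are isolated. By Fubini's theorem, for almost every $(a_0,b,\nu)$ we have $d\gamma/dk\ne0$ for almost every $k\in\mathcal B$. Since $d\gamma/dk=0$ at every point of $\mathcal M$ inside the band, $|\mathcal M|=0$. ∎

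These results concern the stationary equations (1) and (2) in a fixed band. They constrain every stationary state, but we have not proved that one exists at every pump. We obtain no rate for $N_m/L\to0$. The Proposition does not decide any single parameter point, including the exact values of Ref. [3]. At that point the Theorem holds as stated, and the mode density vanishes unless $\xi$ equals its minimum on a set of positive measure.

Part (iv) suggests why the simulations of Ref. [3] saw a linear law. The pump supplies power of order $n$, while the stationary state stores exponentially large energy. For their stack at 500 nm, Eq. (15) gives $\gamma\ge0.09$, so $e^{\gamma_0n}$ exceeds $10^{12}$ at 320 cells. We therefore expect the linear law to describe finite pumping times, or samples in which absorption limits the photon lifetime. This last statement is an interpretation and is not proved here.

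In summary, we have determined the large-scale structure of the stationary states of a lossless localized random laser. The most strongly localized modes clamp the gain throughout the sample, and the emission collects at the minimum of the localization length. For almost every medium in the stated range, the number of lasing modes grows more slowly than the length, and the mode length grows without bound at fixed $\xi$.

---

[1] H. Cao *et al.*, Phys. Rev. Lett. **82**, 2278 (1999).

[2] Y. Ling, H. Cao, A. L. Burin, M. A. Ratner, X. Liu, and R. P. H. Chang, Phys. Rev. A **64**, 063808 (2001).

[3] X. Jiang and C. M. Soukoulis, Phys. Rev. Lett. **85**, 70 (2000).

[4] T. S. Misirpashaev and C. W. J. Beenakker, Phys. Rev. A **57**, 2041 (1998).

[5] O. Zaitsev, L. Deych, and V. Shuvayev, Phys. Rev. Lett. **102**, 043906 (2009).

[6] H. E. Türeci, A. D. Stone, and B. Collier, Phys. Rev. A **74**, 043822 (2006); H. E. Türeci, A. D. Stone, L. Ge, S. Rotter, and R. J. Tandy, Nonlinearity **22**, C1 (2009).

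[7] L. Ge, Y. D. Chong, and A. D. Stone, Phys. Rev. A **82**, 063824 (2010).

[8] A. Cerjan, Y. D. Chong, L. Ge, and A. D. Stone, Opt. Express **20**, 474 (2012).

[9] P. Stano and Ph. Jacquod, Nature Photon. **7**, 66 (2013); see also X. Jiang and C. M. Soukoulis, arXiv:cond-mat/0103042.

[10] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[11] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[12] A. Gorodetski and V. Kleptsyn, Adv. Math. **378**, 107522 (2021).

[13] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).
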